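\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bx}{\bar\xi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Flow matching and diffusion models with rough targets:\\ the Dini threshold and sampling rates without logarithms}
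\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For log-H\"older perturbations of strongly log-concave measures, St\'ephanovitch proved that the flow-matching drift has an integrable, dimension-free one-sided Lipschitz constant, and deduced a sampling error $\sqrt d/N$ up to logarithms. We determine the best such constant for every modulus of continuity, up to universal factors. It is finite exactly under the Dini condition. We then show that sampling does not need it to be finite. If the perturbation is the sum of a Lipschitz function and a bounded measurable one, $N$ Euler steps of the linear flow-matching equation, or $N$ steps of the DDPM sampler, give a $W_2$ error at most $C\sqrt d/N$. There is no logarithm and no early stopping, and for a Gaussian target no grid gives less than $\sqrt d/(2N)$. We also obtain Lipschitz transport maps from the Gaussian under the Dini condition, with a constant whose logarithm has the optimal order for H\"older perturbations.
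\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Generative flows and one-sided Lipschitz bounds}

Flow matching samples from a density $p^\star$ on $\R^d$ by integrating an equation $\dot X_t=v_t(X_t)$ that starts from the standard Gaussian $\gamma_d$ and ends at $p^\star$. Diffusion models do the same with a stochastic equation. In the usual Wasserstein analysis, an error made at one step is carried to the final time by Gr\"onwall's lemma. This costs the exponential of
\begin{equation}\label{eq:osl}
\int_0^1\sup_{x}\lambda_{\max}(\nabla v_t(x))\,dt .
\end{equation}
The same exponential bounds the Lipschitz constant of the flow map. We answer two questions: how large \eqref{eq:osl} can be for a given roughness of $p^\star$, and how well the samplers perform when it is infinite.

\subsection{Previous works and contributions}
\subsubsection{Assumptions on the target distribution}

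A \emph{modulus} is a concave nondecreasing function $\omega:(0,\infty)\to(0,\infty)$. We allow $\omega(0^+)>0$. The modulus is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$.

\begin{definition}\label{def:class}
For $\alpha>0$, the class $\W(\alpha,\omega)$ consists of the probability densities $p^\star\propto e^{-u+a}$ on $\R^d$, in any dimension $d$, such that
\begin{enumerate}
\item $u:\R^d\to\R\cup\{+\infty\}$ and $u-\frac\alpha2|\cdot|^2$ is convex;
\item $a$ is Borel and $|a(x)-a(y)|\le\omega(|x-y|)$ for all $x\ne y$.
\end{enumerate}
\end{definition}

The targets of \cite{Ste} correspond to $\omega(r)=Kr^\beta$ with $0<\beta\le1$. The choice $\omega(r)=B+Lr$ admits the sum of any $L$-Lipschitz function and any Borel function of oscillation at most $B$. Such a density may be nowhere continuous.

\subsubsection{Previous work}

\paragraph{Regularity and transport.}
The flow map is the heat-flow map of Kim and Milman \cite{KM}; see also \cite{MS,Nee}. Dimension-free bounds for Lipschitz $a$ are due to Fathi, Mikulincer and Shenfeld \cite{FMS} and to Brigati and Pedrotti \cite{BP}. Gw\'o\'zd\'z \cite{Gw} recently obtained such bounds for the Brenier map. Chaintron, Conforti and Eichinger \cite{CCE} work under an integrability condition on the semiconvexity profile of the potential, which is a condition on its gradient. St\'ephanovitch \cite{Ste} treats H\"older $a$. With $\kappa=K\alpha^{-\beta/2}$, his bound on \eqref{eq:osl} is exponential in $\kappa^2$, so his Lipschitz constant is doubly exponential.

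\paragraph{Sampling.}
For H\"older $a$, the paper \cite{Ste} proves the rates $\sqrt d\log^2N/N$ for flow matching and $\sqrt d\log^3N/N$ for the reverse Ornstein--Uhlenbeck equation. It uses early stopping and geometric grids, and it surveys the earlier $W_2$ bounds. For stochastic samplers, the scaling $\sqrt d/N$ appears in Arsenyan, Vardanyan and Dalalyan \cite{AVD}. Koike \cite{Ko} proves DDPM bounds of optimal order in $d$ and $N$ under Lipschitz-type conditions on the score, and for log-concave targets. What we add for DDPM is therefore the case of rough perturbations. For deterministic samplers, Li, Wei, Chi and Chen \cite{LWCC} avoid regularity assumptions by following a density ratio. They obtain the rate $d/N$ in total variation, up to logarithms.

\subsubsection{Contributions}

\paragraph{The one-sided constant.}
Theorem~\ref{thm:osl} identifies the supremum of \eqref{eq:osl} over $\W(\alpha,\omega)$. It is finite if and only if $\omega$ is Dini. For H\"older perturbations it is polynomial in $\kappa$.

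\paragraph{Sampling error.}
Theorem~\ref{thm:ode} is our main result. It gives the rate $\sqrt d/N$ for flow matching on $\W(\alpha,\omega)$ for \emph{every} modulus $\omega$. Theorem~\ref{thm:sde} does the same for DDPM, and Proposition~\ref{prop:lower} shows that both are optimal. Under the Dini condition, Theorem~\ref{thm:learned} covers general schedules and learned drifts. The table compares the flow-matching bounds.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
Reference & Perturbation $a$ & Schedule & Drift & Discretization error in $W_2$\\
\midrule
\cite{Ste} & H\"older & general & learned & $\sqrt d\,\log^2N/N$\\
Theorem~\ref{thm:learned} & Dini & general & learned & $\sqrt d/N$\\
Theorem~\ref{thm:ode} & Lipschitz $+$ bounded & linear & exact & $\sqrt d/N$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Transport maps.}
Theorem~\ref{thm:map} shows that the flow maps are uniformly Lipschitz on the whole class exactly when $\omega$ is Dini. For H\"older perturbations, the logarithm of our constant has the best order that any transport map can achieve.

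\paragraph{Borrowed ideas.}
Viewing a posterior as a tilt of a strongly log-concave measure comes from \cite{BP,Ste}, and splitting $a$ by inf-convolution comes from \cite{Ste}. The proof of Theorem~\ref{thm:ode} adapts two arguments from analysis on Wiener space: the exponential integrability of divergences \cite{UZ} and Cruzeiro's bound on the density of a flow \cite{Cr}. The proof of Theorem~\ref{thm:sde} uses the bias--variance recursion of \cite{AVD}. Polynomial grids are common in practice \cite{KAAL}.

\subsection{Models and notations}\label{sec:models}

We write $|\cdot|$, $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ for the Euclidean, operator and Hilbert--Schmidt norms. The constants $c_0,C_0$ are universal. In the sampling results and their proofs, $C$ depends only on $(\alpha,\omega)$ and on the constants in the hypotheses, never on $d$ or $N$.

\paragraph{Schedules.}
A schedule is a pair of absolutely continuous functions $f,\sigma$ on $[0,1]$, positive on $(0,1)$, with $f_0=\sigma_1=0$ and $f_1=\sigma_0=1$. Let $Y\sim p^\star$ and $\xi\sim\gamma_d$ be independent, and let $p_t$ be the density of $Y_t=f_tY+\sigma_t\xi$. The drift is $v_t(x)=\E[\dot Y_t\mid Y_t=x]$. This includes the models of \cite{Lip} and the probability flow of diffusion models. It also includes the stochastic interpolants of \cite{Ste}, after merging their two Gaussian terms. Set
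\[
S_t=\sqrt{\alpha\sigma_t^2+f_t^2},\qquad r_t=\frac{\sigma_t}{S_t},\qquad \Lambda_t=f_t'-\frac{\sigma_t'}{\sigma_t}f_t .
\]
The schedule is \emph{monotone} if $r_t$ is nonincreasing, that is, if $f_t/\sigma_t$ is nondecreasing.

\paragraph{Posteriors.}
For $s\ge0$ and $\theta\in\R^d$, let
\[
\mu_{s,\theta}(dy)\propto e^{\langle\theta,y\rangle-s|y|^2/2}p^\star(y)\,dy .
\]
These measures have Gaussian tails, which justifies differentiating under their integrals. The law of $Y$ given $Y_t=x$ is $\mu^{t,x}=\mu_{s,\theta}$ with $s=f_t^2/\sigma_t^2$ and $\theta=f_tx/\sigma_t^2$. For this $s$ we have $(\alpha+s)^{-1/2}=r_t$. Let $m_t(x)$ and $\Sigma_t(x)$ be the mean and covariance of $\mu^{t,x}$, and put
\[
\bx_t(x)=\frac{x-f_tm_t(x)}{\sigma_t}=\E[\xi\mid Y_t=x]=-\sigma_t\nabla\log p_t(x).
\]
Then $v_t=f_t'm_t+\sigma_t'\bx_t=\frac{\sigma_t'}{\sigma_t}x+\Lambda_tm_t$ and $\nabla m_t=f_t\sigma_t^{-2}\Sigma_t$. Since $\Lambda_tf_t\sigma_t^{-2}=-r_t'/r_t^3$, we get
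\begin{equation}\label{eq:jac}
\nabla v_t=\frac{S_t'}{S_t}\Id-\frac{r_t'}{r_t}\Big(\frac{\Sigma_t}{r_t^2}-\Id\Big).
\end{equation}

\paragraph{The flow.}
By Theorem~\ref{thm:osl}, $v_t$ is globally Lipschitz for $t<1$. Its flow $X_t=T_t(X_0)$, with $X_0\sim\gamma_d$, therefore has marginals $p_t$. Since $\E\int_0^1|\dot X_t|\,dt\le\int_0^1\E|\dot Y_t|\,dt<\infty$, the limit $X_1$ exists almost surely and has law $p^\star$.

\section{Lipschitz estimates}

The effect of the perturbation at scale $r$ is measured by the following quantity.

\begin{definition}
For $r>0$, let $\Theta(r)$ be the positive solution of $\Theta=\omega\big(r\sqrt{1+\Theta}\big)$, and set
\[
\D=\D(\alpha,\omega)=\int_0^{\alpha^{-1/2}}\Theta(r)\,\frac{dr}r .
\]
\end{definition}

The solution exists and is unique because $\omega(r\sqrt{1+\Theta})/\Theta$ decreases strictly from $\infty$ to $0$ as $\Theta$ grows. The function $\Theta$ is nondecreasing. Concavity gives $\omega(r)\le\Theta(r)\le\omega(r)\sqrt{1+\Theta(r)}$, and hence
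\begin{equation}\label{eq:theta}
\omega(r)\le\Theta(r)\le\omega(r)+\omega(r)^2 .
\end{equation}
Thus $\D<\infty$ if and only if $\omega$ is Dini. For $\omega(r)=Kr^\beta$, the equation gives $\Theta(r)\asymp Kr^\beta+(Kr^\beta)^{2/(2-\beta)}$ with universal constants. In that case
\begin{equation}\label{eq:holder}
\D\asymp\beta^{-1}\big(\kappa+\kappa^{2/(2-\beta)}\big),\qquad \kappa=K\alpha^{-\beta/2}.
\end{equation}

\begin{theorem}\label{thm:osl}
Let $\alpha>0$ and let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] For every $p^\star\in\W(\alpha,\omega)$, every schedule, almost every $t$ and every $x$,
\[
\lambda_{\max}(\nabla v_t(x))\le\frac{S_t'}{S_t}+\frac{C_0\Theta(r_t)(r_t')_-+(r_t')_+}{r_t},\qquad
\|\nabla v_t(x)\|_\op\le\frac{|S_t'|}{S_t}+\big(1+C_0\Theta(r_t)\big)\frac{|r_t'|}{r_t}.
\]
\item[(ii)] There is a density $p^\star\in\W(\alpha,\omega)$ on $\R$ such that, for every monotone schedule and almost every $t$,
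\[
\sup_x\nabla v_t(x)\ge\frac{S_t'}{S_t}+c_0\Theta(r_t)\frac{|r_t'|}{r_t}.
\]
\end{enumerate}
In particular, for every monotone schedule,
\[
c_0\D\ \le\ \tfrac12\log\alpha+\sup_{p^\star\in\W(\alpha,\omega)}\int_0^1\sup_x\lambda_{\max}(\nabla v_t(x))\,dt\ \le\ C_0\D .
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-osl}. The term $S_t'/S_t$ is the exact Jacobian for the target $\mathcal N(0,\alpha^{-1}\Id)$, so $\Theta$ is the cost of the perturbation. For $\omega(r)$ of order $\log^{-\vartheta}(1/r)$ near $0$, the integral \eqref{eq:osl} is bounded on the class if and only if $\vartheta>1$.

\section{Application to sampling}
\subsection{Flow matching without continuity}

Given a grid $0=t_0<\dots<t_N=1$ with steps $h_k=t_{k+1}-t_k$, the Euler scheme is
\begin{equation}\label{eq:euler}
\bar X_{k+1}=\bar X_k+h_kv_{t_k}(\bar X_k),\qquad \bar X_0\sim\gamma_d .
\end{equation}
For the linear schedule $f_t=t$, $\sigma_t=1-t$, it coincides with the DDIM sampler \cite{SME}. The DDIM sampler of any other schedule reduces to this one by rescaling the state.

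\begin{theorem}\label{thm:ode}
Let $\omega$ be any modulus and let $p^\star\in\W(\alpha,\omega)$. Take the linear schedule and the grid $t_k=1-(1-k/N)^2$. Then, for all $N\ge1$,
\[
W_2\big(p^\star,\Law(\bar X_N)\big)\le C(\alpha,\omega)\,\frac{\sqrt d}{N}.
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-ode}. It cannot rest on the stability of trajectories, which fails by Theorems~\ref{thm:osl}(ii) and~\ref{thm:map}(iii). We show instead that, until about $\sqrt d$ steps remain, the law of the scheme stays close to $p_t$ in $\chi^2$ divergence. Testing against posterior expectations turns this into a $W_2$ bound without loss. The remaining steps cover so short a time that $v_t$ can be replaced there by the drift of the log-concave density $e^{-u}$.

\subsection{Diffusion models without continuity}

Let $\mathsf m_s(\theta)$ be the mean of $\mu_{s,\theta}$. With the signal-to-noise ratio $s$ as time, the reverse diffusion is the stochastic localization equation $d\theta_s=\mathsf m_s(\theta_s)\,ds+dW_s$ \cite{El,EM}. Take a grid $0=s_0<\dots<s_{N-1}$ with steps $h_k$, and measurable approximations $\hat m_k$ of $\mathsf m_{s_k}$. The Euler--Maruyama scheme is
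\begin{equation}\label{eq:ddpm}
\bar\theta_0=0,\qquad\bar\theta_{k+1}=\bar\theta_k+h_k\hat m_k(\bar\theta_k)+W_{s_{k+1}}-W_{s_k},\qquad\hat Y=\hat m_{N-1}(\bar\theta_{N-1}).
\end{equation}
In the variables $\bar\theta_k/\sqrt{s_k(1+s_k)}$, this is the DDPM sampler of \cite{HJA} with the posterior variance.

\begin{theorem}\label{thm:sde}
Let $\omega$ be any modulus, let $p^\star\in\W(\alpha,\omega)$, and define the grid by $\alpha+s_k=\alpha(1-k/N)^{-4}$. Put $\hat\varepsilon_k=\|\hat m_k(\bar\theta_k)-\mathsf m_{s_k}(\bar\theta_k)\|_{L^2}$. Then, for all $N\ge1$,
\[
W_2\big(p^\star,\Law(\hat Y)\big)\le C(\alpha,\omega)\Big(\frac{\sqrt d}{N}+\sum_{k=0}^{N-1}\frac{\hat\varepsilon_k}{N-k}\Big).
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-sde}. The learning error is measured along the sampler, and no regularity of $\hat m_k$ is required.

\subsection{Lower bounds}

Gaussian targets are known to limit such schemes to first order; see for instance \cite{JLCWL}. The following version holds for all grids.

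\begin{proposition}\label{prop:lower}
Let $p^\star=\gamma_d$. On every grid, the scheme \eqref{eq:euler} with the linear schedule and the scheme \eqref{eq:ddpm} with $\hat m_k=\mathsf m_{s_k}$ both have $W_2$ error at least $\sqrt d/(2N)$.
\end{proposition}

The proof is in Section~\ref{sec:pf-lower}.

\subsection{General schedules and learned drifts}

The next assumption covers the schedules in the flow-matching sampling result of \cite{Ste}.

\begin{assumption}\label{ass:sched}
There are $b>0$ and $A\ge1$ such that $f,\sigma\in C^{1,1}_{\rm loc}([0,1))$, $r_t$ is nonincreasing on $[1-1/A,1)$, and
\[
|f'|+|f''|\le A,\qquad\sigma_t\ge A^{-1}(1-t)^b,\qquad|\sigma_t^{(i)}|\le A(1-t)^{b-i}\quad(i=0,1,2).
\]
\end{assumption}

Put $\eta(\tau)=\tau+\tau^{2b}+\omega(\tau^b)$. Consider vector fields $V_k$ such that, for some $A'$ and all $x,y$,
\begin{equation}\label{eq:H}
|V_k(x)-V_k(y)|\le\frac{A'}{1-t_k}|x-y|,\qquad\langle V_k(x)-V_k(y),x-y\rangle\le\frac{A'\eta(1-t_k)}{1-t_k}|x-y|^2 .
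\end{equation}

\begin{theorem}\label{thm:learned}
Let $\omega$ be Dini, let $p^\star\in\W(\alpha,\omega)$, and suppose Assumption~\ref{ass:sched} holds. Let $q=\min(b,1)$ and $t_k=1-(1-k/N)^{2/q}$. The exact drifts $v_{t_k}$ satisfy \eqref{eq:H} with $A'=A'(\alpha,\omega,A,b)$. If \eqref{eq:euler} is run with any fields $\hat v_k$ satisfying \eqref{eq:H}, then
\[
W_2\big(p^\star,\Law(\bar X_N)\big)\le C\Big(\frac{\sqrt d+|\E Y|}{N}+\sum_{k=0}^{N-1}h_k\|\hat v_k-v_{t_k}\|_{L^2(p_{t_k})}\Big).
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-learned}. As in \cite{Ste}, the learning error is the regression risk under the true marginals. No regularity in time is asked of the learned drift.

\section{Application to transport maps and functional inequalities}

\begin{theorem}\label{thm:map}
Fix a monotone schedule.
\begin{enumerate}
\item[(i)] If $\omega$ is Dini and $p^\star\in\W(\alpha,\omega)$, then $\Lip(T_t)\le S_t\alpha^{-1/2}e^{C_0\D}$. As $t\to1$, the maps $T_t$ converge pointwise to a map $T$ with $T_\#\gamma_d=p^\star$ and $\Lip(T)\le\alpha^{-1/2}e^{C_0\D}$.
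\item[(ii)] Let $p^\star(y)\propto e^{-\alpha y^2/2+K|y|^\beta}$ on $\R$, and let $\ell=\kappa^{1/(2-\beta)}$. Every map sending a standard Gaussian measure to $p^\star$ has Lipschitz constant at least $(2\pi\alpha)^{-1/2}\ell e^{\ell^2/8}$.
\item[(iii)] If $\omega$ is not Dini, there is a density $p^\star\in\W(\alpha,\omega)$ on $\R^2$, with $a$ bounded, for which $\Lip(T_t)\to\infty$ as $t\to1$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pf-map}. Fix $\beta$ and let $\kappa$ be large. By \eqref{eq:holder}, (i) and (ii), the best bound on $\log(\sqrt\alpha\Lip T)$ over the H\"older class has order $\kappa^{2/(2-\beta)}$. For $\beta=1$ this recovers the known quadratic order \cite{BP,Gw}, and the example in (ii) extends the one in \cite{Gw}.

Part (i) transfers to $p^\star$ all the Gaussian inequalities that are stable under Lipschitz maps, including the isoperimetric inequality and the $\Psi$-Sobolev inequalities considered in \cite{Ste}. The Poincar\'e and log-Sobolev inequalities alone hold for every modulus, by the classical results on bounded and Lipschitz perturbations \cite{AS,BGL}.

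\section{Discussion and open problems}

The Dini condition is the threshold for the one-sided estimate and for uniform Lipschitz bounds on the flow. It plays no role in the discretization error of DDIM and DDPM. Three questions are not settled here.

\paragraph{Learned drifts for rough targets.} Theorem~\ref{thm:ode} concerns the exact drift, and its proof uses the Jacobian of that drift. We do not know which notion of learning error preserves the result below the Dini threshold.

\paragraph{Other discretizations.} Theorem~\ref{thm:sde} treats DDPM. We have not treated the Euler--Maruyama scheme in Ornstein--Uhlenbeck time, which is the stochastic scheme used in \cite{Ste}.

\paragraph{Other transport maps.} Theorem~\ref{thm:map}(iii) does not exclude Lipschitz maps of a different kind. The obstructions of \cite{BK,DKK} suggest that continuity of $a$ is not enough for any map, but we do not know the threshold.

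\begin{thebibliography}{99}\small
\bibitem{AS} S. Aida, I. Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. \emph{J. Funct. Anal.} 126 (1994).
\bibitem{AVD} V. Arsenyan, E. Vardanyan, A. Dalalyan. Assessing the quality of denoising diffusion models in Wasserstein distance: noisy score and optimal bounds. 2025.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BP} G. Brigati, F. Pedrotti. Heat flow, log-concavity, and Lipschitz transport maps. arXiv:2404.15205.
\bibitem{BK} D. Burago, B. Kleiner. Separated nets in Euclidean space and Jacobians of biLipschitz maps. \emph{Geom. Funct. Anal.} 8 (1998).
\bibitem{CCE} L.-P. Chaintron, G. Conforti, K. Eichinger. Propagation of weak log-concavity along generalised heat flows via Hamilton--Jacobi equations. 2025.
\bibitem{Cr} A. B. Cruzeiro. \'Equations diff\'erentielles sur l'espace de Wiener et formules de Cameron--Martin non-lin\'eaires. \emph{J. Funct. Anal.} 54 (1983).
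\bibitem{DKK} M. Dymond, V. Kalu\v za, E. Kopeck\'a. Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant. arXiv:1704.01940.
\bibitem{EM} A. El Alaoui, A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inf. Theory} 68 (2022).
\bibitem{El} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{FMS} M. Fathi, D. Mikulincer, Y. Shenfeld. Transportation onto log-Lipschitz perturbations. \emph{Calc. Var. PDE} 63 (2024).
\bibitem{Gw} M. Gw\'o\'zd\'z. Caffarelli estimates under Lipschitz perturbations. arXiv:2609.04052.
\bibitem{HJA} J. Ho, A. Jain, P. Abbeel. Denoising diffusion probabilistic models. NeurIPS 2020.
\bibitem{JLCWL} Y. Jiao, N. Li, C. Cai, Y. Wei, G. Li. Forward-value discretization: faster stochastic diffusion sampling without high-order approximation. arXiv:2611.14328.
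\bibitem{KAAL} T. Karras, M. Aittala, T. Aila, S. Laine. Elucidating the design space of diffusion-based generative models. NeurIPS 2022.
\bibitem{KM} Y.-H. Kim, E. Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354 (2012).
\bibitem{Ko} Y. Koike. Wasserstein bounds for denoising diffusion probabilistic models via the F\"ollmer process. arXiv:2605.18069.
\bibitem{LWCC} G. Li, Y. Wei, Y. Chi, Y. Chen. A sharp convergence theory for the probability flow ODEs of diffusion models. arXiv:2408.02320.
\bibitem{Lip} Y. Lipman, R. T. Q. Chen, H. Ben-Hamu, M. Nickel, M. Le. Flow matching for generative modeling. ICLR 2023.
\bibitem{MS} D. Mikulincer, Y. Shenfeld. On the Lipschitz properties of transportation along heat flows. arXiv:2201.01382.
\bibitem{Nee} J. Neeman. Lipschitz changes of variables via heat flow. arXiv:2201.03403.
\bibitem{Pe} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).
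\bibitem{SME} J. Song, C. Meng, S. Ermon. Denoising diffusion implicit models. ICLR 2021.
\bibitem{Ste} A. St\'ephanovitch. Lipschitz regularity in Flow Matching and Diffusion Models: sharp sampling rates and functional inequalities. arXiv:2604.06065.
\bibitem{UZ} A. S. \"Ust\"unel, M. Zakai. \emph{Transformation of Measure on Wiener Space}. Springer, 2000.
\end{thebibliography}

\appendix

\section{Technical lemmas}
\subsection{Classical inequalities}

We use three known facts; see \cite{BGL} for the first two.
\begin{itemize}
\item A $1$-strongly log-concave measure satisfies $\Var F\le\E|\nabla F|^2$. Under it, a centered $1$-Lipschitz function $F$ satisfies $\E e^{\lambda F}\le e^{\lambda^2/2}$ for all $\lambda$, and hence $\E e^{F^2/4}\le\sqrt2$.
\item (Holley--Stroock.) Multiplying a density by $e^h$ and normalizing multiplies its Poincar\'e constant by at most $e^{\sup h-\inf h}$.
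\item (Peyre \cite[Theorem 1]{Pe}.) For probability densities $\nu\ll\mu$ with finite second moments,
\begin{equation}\label{eq:peyre}
W_2(\nu,\mu)\le2\sup\Big\{\int\phi\,d(\nu-\mu):\ \phi\text{ bounded and Lipschitz},\ \int|\nabla\phi|^2d\mu\le1\Big\}.
\end{equation}
\end{itemize}

\subsection{Posterior second moments}

\begin{lemma}\label{lem:cov}
Let $p^\star\in\W(\alpha,\omega)$, $\mu=\mu_{s,\theta}$ and $r=(\alpha+s)^{-1/2}$. Let $\nu\propto e^{-a}\mu$, and let $m^0$ be its mean. For every unit vector $e$,
\[
\int\langle e,y-m^0\rangle^2\,\mu(dy)\le r^2\big(1+C_0\Theta(r)\big).
\]
\end{lemma}

\begin{proof}
Rescale space by $r$. Then $\nu$ is $1$-strongly log-concave and $a$ has modulus $\omega(r\,\cdot)$. Write $\Theta=\Theta(r)$ and $L=\Theta/\sqrt{1+\Theta}$, so that $L\le\Theta$ and $L^2\le\Theta$. Concavity and the definition of $\Theta$ give $\omega(r\rho)\le\Theta+L\rho$ for all $\rho>0$. Hence $\tilde a(x)=\inf_y\{a(y)+L|x-y|\}$ satisfies
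\begin{equation}\label{eq:split}
\Lip(\tilde a)\le L,\qquad 0\le a-\tilde a\le\Theta .
\end{equation}
Put $\bar a=a-\E_\nu a$. Then $|\bar a-LG|\le\Theta$ for a centered $1$-Lipschitz function $G$. The density $g=d\mu/d\nu$ equals $e^{\bar a}/\E_\nu e^{\bar a}$, and the denominator is at least $1$ by Jensen's inequality. Let $F=\langle e,y-m^0\rangle$.

Suppose $\Theta\le1$. Then $|\bar a|\le\Theta(1+|G|)$, so
\[
\Var_\nu g\le\E_\nu(e^{\bar a}-1)^2\le\Theta^2\,\E_\nu\big[(1+|G|)^2e^{2+2|G|}\big].
\]
The last expectation is bounded by a universal constant. The Poincar\'e inequality gives $\E_\nu F^2\le1$ and $\Var_\nu(F^2)\le4$. Therefore $\E_\mu F^2=\E_\nu F^2+\Cov_\nu(F^2,g)\le1+C_0\Theta$.

Suppose $\Theta\ge1$. Then $\E_\mu\log g\le\log\E_\nu g^2\le2\Theta+2L^2\le4\Theta$. The entropy inequality gives
\[
\E_\mu F^2\le4\big(\E_\mu\log g+\log\E_\nu e^{F^2/4}\big)\le18\,\Theta.\qedhere
\]
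\end{proof}

\section{Proofs of the Lipschitz estimates}
\subsection{Proof of Theorem~\ref{thm:osl}}\label{sec:pf-osl}

Lemma~\ref{lem:cov} gives $0\preceq\Sigma_t/r_t^2\preceq(1+C_0\Theta(r_t))\Id$. Inserting this in \eqref{eq:jac} proves (i).

For (ii), let $(\rho_n)$ list every positive rational infinitely often. Choose points $z_n$ such that the intervals $[z_n-\rho_n-n,\,z_n+\rho_n+n]$ are disjoint. Set $u(y)=\alpha y^2/2$ and
\[
a(y)=-\sup_n\ \omega(\rho_n)\big(1-|y-z_n|/\rho_n\big)_+ .
\]
Each tent has modulus $\omega$, because $\omega(\rho)\min(1,\rho'/\rho)\le\omega(\rho')$ for all $\rho,\rho'>0$. So $a$ has modulus $\omega$.

Fix $t\in(0,1)$, and write $r=r_t$ and $\Theta=\Theta(r)$. As $x$ varies, $\mu^{t,x}$ runs through the measures proportional to $e^{a(y)-(y-z)^2/(2r^2)}$, $z\in\R$. Take $z=z_n$ and let $n\to\infty$ with $\rho_n$ fixed. Dominated convergence, followed by continuity in $\ell$, gives
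\[
\sup_x\Sigma_t(x)/r^2\ge V\big(\ell,\omega(r\ell)\big)\qquad\text{for all }\ell>0 .
\]
Here $V(\ell,H)$ is the second moment of the even density proportional to $\exp\big(-H(1-|y|/\ell)_+-y^2/2\big)$.

If $\Theta\ge24$, take $\ell=\frac12\sqrt{1+\Theta}$. Then $H=\omega(r\ell)\ge\Theta/2\ge\ell^2$, so the density is nondecreasing on $[0,\ell]$. Hence $V\ge\ell^2/3\ge1+\Theta/24$.

If $\Theta\le24$, take $\ell=1$, so that $H=\omega(r)\in[\Theta/5,24]$. We have $V(1,0)=1$. The derivative $\partial_HV(1,H)=\Cov(y^2,\min(|y|,1))$ is positive and continuous, hence bounded below on $[0,24]$. Thus $V\ge1+c_0\Theta$ in both cases, and \eqref{eq:jac} proves (ii).

The last assertion follows by integration, since $S_0=\sqrt\alpha$, $S_1=1$, $r_0=\alpha^{-1/2}$ and $r_1=0$.\qed

\subsection{Proof of Theorem~\ref{thm:map}}\label{sec:pf-map}

(i) The bound on $\Lip(T_t)$ follows from Theorem~\ref{thm:osl}(i) and Gr\"onwall's lemma. The maps $T_t$ converge almost everywhere by Section~\ref{sec:models}. Being uniformly Lipschitz, they converge everywhere.

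(ii) By scaling we may take $\alpha=1$, so that $K=\kappa$. On $\ell/2\le|y|\le\ell$ we have $\kappa|y|^\beta-y^2/2\ge y^2/2\ge\ell^2/8$. Hence $p^\star(0)\le\ell^{-1}e^{-\ell^2/8}$. Suppose that $p^\star$ is an $L$-Lipschitz image of a standard Gaussian. Since $0$ is a median, Gaussian isoperimetry gives $p^\star([0,\varepsilon])\ge\gamma_1([0,\varepsilon/L])$. Letting $\varepsilon\to0$ gives $p^\star(0)\ge1/(L\sqrt{2\pi})$.

(iii) Let $\bar\omega=\min(\omega,1)$, which is not Dini either. Take $u=\alpha|y|^2/2$. In polar coordinates, let $a(y)=\frac19\bar\omega(|y|)\cos2\varphi$, with $a(0)=0$. For $0<|x|\le|y|$,
\[
9|a(x)-a(y)|\le\bar\omega(|y|)-\bar\omega(|x|)+8\,\bar\omega(|x|)\min\big(1,|x-y|/|x|\big)\le9\,\omega(|x-y|).
\]
The case $x=0$ is immediate, so $p^\star\in\W(\alpha,\omega)$. By symmetry, $v_t(0)=0$ and $\Sigma_t(0)$ is diagonal.

Under $\mu^{t,0}$, let $\rho=|y|/r_t$ and $\zeta=\frac19\bar\omega(r_t\rho)$. The law of $\rho$ is the Gaussian radial law, tilted by the Bessel function $I_0(\zeta)$, which is nondecreasing in $\rho$. Hence $\E\rho^2\ge2$ and $\mathbb P(\rho\ge1)\ge e^{-1/2}$. Moreover, $\E[\cos2\varphi\mid\rho]=I_1(\zeta)/I_0(\zeta)\ge\zeta/3$. Therefore
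\[
\Sigma_t(0)_{11}/r_t^2=\tfrac12\E\big[\rho^2(1+\cos2\varphi)\big]\ge1+\bar\omega(r_t)/100 .
\]
By \eqref{eq:jac}, we get $\nabla T_t(0)_{11}\ge S_t\alpha^{-1/2}\exp\big(\frac1{100}\int_{r_t}^{r_0}\bar\omega(r)\,dr/r\big)$, which tends to infinity.\qed

\section{Proofs of the applications to sampling}
\subsection{Preliminaries}

The first lemma holds for every modulus. For a measure $\mu$ with mean $m$, we write $U=y-m$ and $\Gamma(F)=(\int|\nabla F|^2d\mu)^{1/2}$.

\begin{lemma}\label{lem:poinc}
Let $M=\exp\big((3C_0+1)\Theta(\alpha^{-1/2})\big)$, $\mu=\mu_{s,\theta}$ and $r=(\alpha+s)^{-1/2}$. For every Lipschitz or polynomial $F$, we have $\Var_\mu F\le Mr^2\Gamma(F)^2$. Moreover,
\begin{gather}
\Cov_\mu(y)\preceq Mr^2\Id,\qquad|\Cov_\mu(F,y)|\le Mr^2\Gamma(F),\qquad\|\Cov_\mu(F,U\otimes U)\|_\HS\le2M^{3/2}r^3\Gamma(F),\label{eq:cum}\\
W_2(\mu_{s,\theta},\mu_{s,\theta'})\le2Mr^2|\theta-\theta'|.\label{eq:w2tilt}
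\end{gather}
\end{lemma}

\begin{proof}
Rescale as in Lemma~\ref{lem:cov} and use \eqref{eq:split}. The measure proportional to $e^{\tilde a}\nu$ belongs to $\W(1,\rho\mapsto L\rho)$. By \eqref{eq:theta}, this class has $\D\le L+L^2/2\le\frac32\Theta$. By Theorem~\ref{thm:map}(i), the measure has Poincar\'e constant at most $e^{3C_0\Theta}$. The Holley--Stroock principle adds a factor $e^\Theta$, which proves the first claim.

The first two bounds in \eqref{eq:cum} follow by testing against linear functions. For the third, a symmetric matrix $B$ satisfies
\[
\Var_\mu\langle BU,U\rangle\le4Mr^2\,\E_\mu|BU|^2\le4M^2r^4\|B\|_\HS^2,
\]
and we apply the Cauchy--Schwarz inequality.

The logarithm of the normalizing constant of $\mu_{s,\theta}$ has Hessian in $\theta$ at most $Mr^2\Id$. Hence $\chi^2(\mu_{s,\theta+z}\,|\,\mu_{s,\theta})\le e^{Mr^2|z|^2}-1$. By \eqref{eq:peyre} and the Poincar\'e inequality,
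\[
W_2(\mu_{s,\theta+z},\mu_{s,\theta})\le2\sqrt M\,r\,\big(e^{Mr^2|z|^2}-1\big)^{1/2}.
\]
Subdividing the segment $[\theta,\theta']$ and letting the mesh tend to zero gives \eqref{eq:w2tilt}.
\end{proof}

Put $R_t(x)=\sqrt d+|\bx_t(x)|$. Jensen's inequality gives
\begin{equation}\label{eq:xi}
\int e^{|\bx_t|^2/4}p_t\le2^{d/2},\qquad\|R_t\|_{L^4(p_t)}\le C\sqrt d .
\end{equation}

\begin{lemma}\label{lem:acc}
Let $f,\sigma\in C^{1,1}_{\rm loc}([0,1))$ and $Q=\langle\bx_t,U\rangle-\frac{f_t}{\sigma_t}|U|^2$. Along any solution of $\dot X_t=v_t(X_t)$, and for $F$ of polynomial growth,
\begin{equation}\label{eq:material}
\frac d{dt}\int F\,d\mu^{t,X_t}=\frac{\Lambda_t}{\sigma_t}\Cov_{\mu^{t,X_t}}(F,Q).
\end{equation}
Moreover, $|\ddot X_t|\le|f_t''||m_t|+|\sigma_t''||\bx_t|+C\Lambda_t^2r_t^2\sigma_t^{-1}R_t$, where the functions are evaluated at $X_t$.
\end{lemma}

\begin{proof}
We have $\mu^{t,X_t}\propto p^\star(y)e^{-|\xi_t(y)|^2/2}$, with $\xi_t(y)=(X_t-f_ty)/\sigma_t=\bx_t-\frac{f_t}{\sigma_t}U$. The formula $v_t=\frac{\sigma_t'}{\sigma_t}x+\Lambda_tm_t$ gives $\partial_t\xi_t(y)=-\Lambda_tU/\sigma_t$. The exponent thus has derivative $\Lambda_tQ/\sigma_t$, which proves \eqref{eq:material}.

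Let $\dot m$ be the derivative of $m_t(X_t)$. Since $f_tr_t\le\sigma_t$, we have $\Gamma(Q)\le|\bx_t|+2\sqrt{Md}$. So \eqref{eq:cum} gives $|\dot m|\le C|\Lambda_t|r_t^2\sigma_t^{-1}R_t$. Differentiating $X_t=f_tm_t+\sigma_t\bx_t$ shows that $\bx_t(X_t)$ has derivative $-f_t\dot m/\sigma_t$. Hence $\ddot X_t=f_t''m_t+\sigma_t''\bx_t+\Lambda_t\dot m$.
\end{proof}

From now on, $j=N-k$ denotes the number of steps that remain at index $k$.

\begin{lemma}\label{lem:grid}
Let $0<q\le1$ and $1-t_k=(j/N)^{2/q}$.
\begin{enumerate}
\item[(i)] We have $h_k\le\frac2{qj}(1-t_k)$ and $\int_{t_k}^{t_{k+1}}(t_{k+1}-t)(1-t)^{q-2}dt\le C_qN^{-2}$.
\item[(ii)] Let the fields $V_k$ satisfy \eqref{eq:H} for a nondecreasing $\eta$ with $\int_0^1\eta(\tau)\,d\tau/\tau<\infty$. Suppose that
\[
x_{k+1}=x_k+h_kV_k(x_k)+e_k,\qquad x_{k+1}'=x_k'+h_kV_k(x_k')+e_k',\qquad x_{k_0}=x_{k_0}'.
\]
Then $|x_N-x_N'|\le C\sum_{k\ge k_0}|e_k-e_k'|$.
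\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $h_k$ is Bernoulli's inequality. On $[t_k,t_{k+1}]$ we have $t_{k+1}-t\le C_q(1-t)/j$. This is trivial for $j=1$, and for $j\ge2$ it follows from $1-t_k\le2^{2/q}(1-t_{k+1})$. Since $\int_{t_k}^{t_{k+1}}(1-t)^{q-1}dt\le2j/(qN^2)$, we obtain (i).

For (ii), expanding the square gives
\[
\Lip(\mathrm{id}+h_kV_k)^2\le1+C\eta\big((j/N)^{2/q}\big)/j+C/j^2 .
\]
By monotonicity, $\sum_{j=1}^N\eta((j/N)^{2/q})/j\le\eta(1)+2\int_0^1\eta(\tau^{2/q})\,d\tau/\tau<\infty$. So all products of these Lipschitz constants are bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:learned}}\label{sec:pf-learned}

Under Assumption~\ref{ass:sched}, $S_t$ is bounded above and below, and
\[
|S_t'|\le C\big(1+(1-t)^{2b-1}\big),\qquad|\Lambda_t|+\frac{|r_t'|}{r_t}\le\frac C{1-t},\qquad r_t\le C(1-t)^b .
\]
By \eqref{eq:theta} and concavity, $\Theta(r_t)\le C\omega((1-t)^b)$. Theorem~\ref{thm:osl}(i) therefore gives \eqref{eq:H} for $v_{t_k}$. The term $(r_t')_+/r_t$ is bounded, because it vanishes for $t>1-1/A$.

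By Lemma~\ref{lem:poinc} with $s=0$ and $\theta=0$, we have $\|Y\|_{L^2}\le|\E Y|+C\sqrt d$. Lemma~\ref{lem:acc} then gives $\|\ddot X_t\|_{L^2}\le C(\sqrt d+|\E Y|)(1-t)^{q-2}$. Consider the local error
\begin{equation}\label{eq:local}
\delta_k=X_{t_{k+1}}-X_{t_k}-h_kv_{t_k}(X_{t_k})=\int_{t_k}^{t_{k+1}}(t_{k+1}-t)\ddot X_t\,dt .
\end{equation}
By Lemma~\ref{lem:grid}(i), $\|\delta_k\|_{L^2}\le C(\sqrt d+|\E Y|)N^{-2}$, including for the last step. Take $\bar X_0=X_0$, and apply Lemma~\ref{lem:grid}(ii) with $V_k=\hat v_k$, $e_k=0$ and $e_k'=\delta_k+h_k(v_{t_k}-\hat v_k)(X_{t_k})$. Taking $L^2$ norms finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:ode}}\label{sec:pf-ode}

Here $\sigma=\sigma_t=1-t$, $\Lambda_t=1/\sigma$ and $r_t\le C\sigma$. We have
\begin{equation}\label{eq:lin}
v_t=m_t-\bx_t=\frac{m_t-x}{\sigma},\qquad\nabla v_t=-\frac1\sigma\Id+\frac t{\sigma^3}\Sigma_t,\qquad\nabla\bx_t=\frac1\sigma\Big(\Id-\frac{t^2}{\sigma^2}\Sigma_t\Big).
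\end{equation}
By \eqref{eq:cum}, $\|\nabla v_t\|_\op+\|\nabla\bx_t\|_\op\le C/\sigma$. Also $\nabla^2\log p_t\succeq-\sigma^{-2}\Id$. For a vector field $z$, define the weighted divergence
\[
\dv_tz=\frac{\dv(p_tz)}{p_t}=\tr\nabla z-\frac{\langle z,\bx_t\rangle}\sigma .
\]

Let $J=\lceil C_*\sqrt d\rceil$, where $C_*=C_*(\alpha,\omega)\ge2$ is large. The constants in Steps 1 and 2 do not depend on $C_*$. Put $k_*=\max(N-J,0)$ and $t_*=t_{k_*}$. Let $\tilde X_t$ be the piecewise linear interpolation of the Euler scheme on $[0,t_*]$, continued by the exact flow on $[t_*,1]$. Steps 1--4 compare the law of $\tilde X_1$ with $p^\star$, and Step 5 compares $\tilde X_1$ with $\bar X_N$.

\paragraph{Step 1: the defect of the scheme.}
Let $k<k_*$, so that $j>J$, and let $t\in[t_k,t_{k+1})$. On this interval $\sigma\le\sigma_{t_k}\le4\sigma$ and $h_k\le2\sigma_{t_k}/j$. For $C_*$ large, $\|(t-t_k)\nabla v_{t_k}\|_\op\le\frac12$, so $\Phi_t=\mathrm{id}+(t-t_k)v_{t_k}$ is a diffeomorphism. Thus $\tilde X$ solves $\dot{\tilde X}_t=(v_t+w_t)(\tilde X_t)$, where
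\[
w_t=v_{t_k}\circ\Phi_t^{-1}-v_t\quad\text{on }[t_k,t_{k+1}),\qquad w_t=0\quad\text{for }t\ge t_* .
\]
We claim that
\begin{equation}\label{eq:defect}
|w_t|+\sigma\|\nabla w_t\|_\HS\le CR_t/j .
\end{equation}

Fix $x$. Quantities with the subscript $\circ$ are evaluated at $(t_k,x)$, and quantities without a subscript at $(t,\Phi_t(x))$. We have $\Phi_t(x)=tm_\circ+\sigma\bx_\circ$. It follows that
\[
w=\frac{m_\circ-m}\sigma,\qquad\bx=\bx_\circ+tw,\qquad\mu^{t,\Phi_t(x)}\propto p^\star(y)\exp\Big(-\tfrac12\big|\bx_\circ-\tfrac t\sigma(y-m_\circ)\big|^2\Big).
\]
The exponent has time derivative $\sigma^{-2}P$, where $P=\langle\bx_\circ,y-m_\circ\rangle-\frac t\sigma|y-m_\circ|^2$. Hence $\dot m=\sigma^{-2}\Cov(P,y)$ and $\dot\Sigma=\sigma^{-2}\Cov(P,U\otimes U)$. Since $\Gamma(P)\le C(R_\circ+|m-m_\circ|/\sigma)$, the bounds \eqref{eq:cum} give
\[
|\dot m|+\sigma^{-1}\|\dot\Sigma\|_\HS\le C\big(R_\circ+|m-m_\circ|/\sigma\big).
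\]
By Gr\"onwall's lemma, $|m-m_\circ|\le C\sigma R_\circ/j$ and $\|\Sigma-\Sigma_\circ\|_\HS\le C\sigma^2R_\circ/j$. The first bound gives $|w|\le CR_\circ/j$. The second, with \eqref{eq:lin} and $\|\Sigma_\circ\|_\HS\le C\sigma^2\sqrt d$, gives $\|\nabla v-\nabla v_\circ\|_\HS\le CR_\circ/(j\sigma)$. Now
\[
\nabla w=\nabla v_\circ\big(\Id+(t-t_k)\nabla v_\circ\big)^{-1}-\nabla v,
\]
and the first term differs from $\nabla v_\circ$ by at most $C\sqrt d/(j\sigma)$ in Hilbert--Schmidt norm. This proves \eqref{eq:defect} with $R_\circ$ in place of $R$. Finally, $|\bx-\bx_\circ|\le|w|\le R_\circ/2$ for $C_*$ large, so $R_\circ\le2R$.

\paragraph{Step 2: exponential integrability of the divergence.}
Let $z$ be a smooth vector field with $|z|/\sigma+\|\nabla z\|_\HS\le R_t$. We claim that
\begin{equation}\label{eq:expdiv}
\int\exp\Big(\frac{|\dv_tz|}{C\sqrt d}\Big)p_t\le3 .
\end{equation}
Let $\chi=\chi_0(|\bx_t|/\sqrt d)$, where $\chi_0$ is a fixed smooth cutoff, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then $|\nabla\chi|\le C/(\sigma\sqrt d)$, and $R_t\le4\sqrt d$ on the support of $\chi$. So for $C'$ large, the fields $z_\pm=\pm\chi z/(C'\sqrt d)$ satisfy $|z_\pm|\le\sigma/2$ and $\|\nabla z_\pm\|_\HS\le\frac12$. In particular, $\mathrm{id}+z_\pm$ is a diffeomorphism.

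For $\|B\|_\HS\le\frac12$ we have $\log\det(\Id+B)\ge\tr B-\|B\|_\HS^2$. Together with $\nabla^2\log p_t\succeq-\sigma^{-2}\Id$, this gives
\[
1=\int p_t(x+z_\pm)\det(\Id+\nabla z_\pm)\,dx\ge e^{-1/8-1/4}\int e^{\dv_tz_\pm}p_t .
\]
Adding the two inequalities, we get $\int e^{|\dv_tz_+|}p_t\le2e^{3/8}\le3$.

For the remaining part, the pointwise bound $|\dv_tz|\le R_t^2$ gives
\[
|\dv_t((1-\chi)z)|\le CH,\qquad H=|\bx_t|^2\,\mathbf 1_{\{|\bx_t|\ge2\sqrt d\}} .
\]
By \eqref{eq:xi}, $\int e^{H/8}p_t\le1+e^{-d/2}2^{d/2}\le2$. The Cauchy--Schwarz inequality now yields \eqref{eq:expdiv}.

Apply this to $z=j\sigma w_t/C$, using \eqref{eq:defect}. We obtain a constant $C_1$ such that, for $t<t_*$,
\begin{equation}\label{eq:psi}
\int e^{|\dv_tw_t|/\epsilon_t}p_t\le3,\qquad\epsilon_t=\frac{C_1\sqrt d}{j\sigma_t}.
\end{equation}

\paragraph{Step 3: the density ratio.}
Let $E_t=\int_0^{\min(t,t_*)}\epsilon_\tau\,d\tau$. A step with index $j\ge2$ has $\int dt/\sigma_t\le4/j$. Therefore
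\[
E_t\le\frac{8C_1\sqrt d}{\max(j,J)}\qquad\text{for }t\in[t_k,t_{k+1}),\quad 0\le k<N .
\]
Take $C_*\ge48C_1$. Since $j\ge N\sqrt{1-t}$, we get
\begin{equation}\label{eq:E}
E_t\le\frac16,\qquad E_t\le\frac{C\sqrt d}{N\sqrt{1-t}} .
\end{equation}
For $t<1$, the point $\tilde X_t$ is the image of $\tilde X_0$ under a diffeomorphism, so its law is $g_tp_t$ with $g_t>0$. We claim that
\begin{equation}\label{eq:ratio}
\|g_t\|_{L^4(p_t)}^4\le3,\qquad\|g_t-1\|_{L^2(p_t)}\le CE_t .
\end{equation}
If $t_*=0$, then $g_t=1$ and there is nothing to prove, so assume $t_*>0$. The continuity equations for $p_t$ and $g_tp_t$ give
\[
Z_t:=\log g_t(\tilde X_t)=-\int_0^t(\dv_\tau w_\tau)(\tilde X_\tau)\,d\tau .
\]
For $n\ge1$, let $\Omega_n=\{|\tilde X_0|\le n\}$ and
\[
G_n=\sup_{0<t\le t_*}\E\big[e^{|Z_t|/(2E_t)}\mathbf 1_{\Omega_n}\big].
\]
This is finite, because on $\Omega_n$ the trajectories stay in a compact set. Apply Jensen's inequality for the probability measure $\epsilon_\tau\,d\tau/E_t$ on $[0,t]$, and then the Cauchy--Schwarz inequality in $L^2(p_\tau)$:
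\begin{align*}
\E\big[e^{|Z_t|/(2E_t)}\mathbf 1_{\Omega_n}\big]
&\le\sup_{\tau<t}\E\big[e^{|\dv_\tau w_\tau|(\tilde X_\tau)/(2\epsilon_\tau)}\mathbf 1_{\Omega_n}\big]\\
&\le\sup_{\tau<t}\Big(\int e^{|\dv_\tau w_\tau|/\epsilon_\tau}p_\tau\Big)^{1/2}\,\E\big[e^{Z_\tau}\mathbf 1_{\Omega_n}\big]^{1/2}\le\sqrt{3G_n}.
\end{align*}
The last inequality uses \eqref{eq:psi} and $2E_\tau\le1$. Thus $G_n\le3$. Letting $n\to\infty$ gives $\E e^{|Z_t|/(2E_t)}\le3$. This persists after $t_*$, where $Z_t$ and $E_t$ are constant.

Since $E_t\le\frac16$, we get $\|g_t\|_{L^4(p_t)}^4=\E e^{3Z_t}\le3$. Since $\E e^{-Z_t}=1$, we also get
\[
\|g_t-1\|_{L^2(p_t)}^2=\E\big[e^{Z_t}+e^{-Z_t}-2\big]\le\E\big[Z_t^2e^{|Z_t|}\big]\le CE_t^2 .
\]
This proves \eqref{eq:ratio}.

\paragraph{Step 4: testing against posterior expectations.}
Let $\phi$ be bounded and Lipschitz, with $\int|\nabla\phi|^2p^\star\le1$. Set
\[
\psi_t(x)=\int\phi\,d\mu^{t,x},\qquad z_t(x)=\Cov_{\mu^{t,x}}(\phi,y),\qquad\Gamma_t(x)^2=\int|\nabla\phi|^2d\mu^{t,x}.
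\]
Note that $\int\Gamma_t^2p_t\le1$. Differentiating in $x$ gives $\nabla\psi_t=t\sigma^{-2}z_t$ and $\nabla z_t=t\sigma^{-2}\Cov(\phi,U\otimes U)$. By \eqref{eq:cum},
\begin{equation}\label{eq:z}
|\nabla\psi_t|\le C\Gamma_t,\qquad|z_t|/\sigma+\|\nabla z_t\|_\HS\le C\sigma\Gamma_t .
\end{equation}
The formula for $\nabla z_t$ also shows that $\dv_tz_t=-\sigma^{-1}\Cov(\phi,Q)$. So \eqref{eq:material} becomes
\[
\partial_t\psi_t+\langle v_t,\nabla\psi_t\rangle=-\sigma^{-1}\dv_tz_t .
\]
The fields $z_t$ and $\nabla z_t$ are bounded, so we may integrate by parts after a cutoff at infinity. This gives $\int(\dv_tz_t)\,p_t=0$ and, by \eqref{eq:z},
\[
\int(\dv_tz_t)^2p_t=\int\Big(\tr\big((\nabla z_t)^2\big)-\langle\nabla^2\log p_t\,z_t,z_t\rangle\Big)p_t\le\int\Big(\|\nabla z_t\|_\HS^2+\frac{|z_t|^2}{\sigma^2}\Big)p_t\le C\sigma^2 .
\]
Consequently, for almost every $t$, with all norms taken under $p_t$,
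\begin{align*}
\Big|\frac d{dt}\E\psi_t(\tilde X_t)\Big|
&=\Big|-\frac1\sigma\int(\dv_tz_t)(g_t-1)\,p_t+\int\langle w_t,\nabla\psi_t\rangle g_t\,p_t\Big|\\
&\le C\|g_t-1\|_{L^2}+C\|w_t\|_{L^4}\|g_t\|_{L^4}\le\frac{C\sqrt d}{N\sqrt{1-t}} .
\end{align*}
The last inequality uses \eqref{eq:xi}, \eqref{eq:defect}, \eqref{eq:E} and \eqref{eq:ratio}.

At $t=0$, the function $\psi_0$ is the constant $\int\phi\,p^\star$. As $t\to1$, we have $\|\psi_t-\phi\|_{L^2(p_t)}\le\Lip(\phi)\|Y-Y_t\|_{L^2}\to0$, while $g_t$ stays bounded in $L^2(p_t)$. The law of $\tilde X_{t_*}$ is absolutely continuous with respect to $p_{t_*}$. Hence $\tilde X_t\to\tilde X_1$ almost surely, and $\Law(\tilde X_1)\ll p^\star$. It follows that $\E\psi_t(\tilde X_t)\to\E\phi(\tilde X_1)$. Integrating in $t$ and applying \eqref{eq:peyre}, we obtain
\begin{equation}\label{eq:hybrid}
W_2\big(p^\star,\Law(\tilde X_1)\big)\le C\sqrt d/N .
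\end{equation}

\paragraph{Step 5: the last $J$ steps.}
Let $v_t^0$ and $m_t^0$ be the drift and the posterior mean for the target proportional to $e^{-u}$. Lemma~\ref{lem:cov} gives $|m_t-m_t^0|\le Cr_t$. Hence $|v_t-v_t^0|\le C$ everywhere. The posteriors of $e^{-u}$ have covariance at most $r_t^2\Id$. By \eqref{eq:jac}, the fields $v_{t_k}^0$ therefore satisfy \eqref{eq:H} with $\eta(\tau)=\tau$.

For $k\ge k_*$, let $\tilde\delta_k$ be the local error \eqref{eq:local} along $\tilde X$. Lemma~\ref{lem:acc} gives $|\ddot{\tilde X}_t|\le CR_t(\tilde X_t)/\sigma$. By \eqref{eq:xi} and \eqref{eq:ratio}, $\E R_t(\tilde X_t)^2\le Cd$. So Lemma~\ref{lem:grid}(i), with $q=1$, gives $\|\tilde\delta_k\|_{L^2}\le C\sqrt d/N^2$.

The sequences $\bar X_k$ and $\tilde X_{t_k}$ agree at $k_*$. From then on, both follow the Euler recursion for $v^0$, with errors at most $Ch_k$ and $Ch_k+|\tilde\delta_k|$ respectively. By Lemma~\ref{lem:grid}(ii),
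\[
\|\bar X_N-\tilde X_1\|_{L^2}\le C(1-t_*)+C\sqrt d/N .
\]
Finally, $1-t_*=(\min(J,N)/N)^2\le J/N\le C\sqrt d/N$. Together with \eqref{eq:hybrid}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:sde}}\label{sec:pf-sde}

We use two standard properties of stochastic localization \cite{El,EM}, which hold from any starting point. First, $s\mapsto\mu_{s,\theta_s}$ is a martingale. Second, $d\,\mathsf m_s(\theta_s)=\Cov(\mu_{s,\theta_s})\,dW_s$.

We may assume that all the $\hat\varepsilon_k$ are finite. Write $\rho_k=(\alpha+s_k)^{-1/2}=\alpha^{-1/2}(j/N)^2$. Then $h_k\rho_k^2\le30/j$ for $j\ge2$. By \eqref{eq:cum}, $\mathsf m_{s_k}$ is $M\rho_k^2$-Lipschitz. Let $\pi_k=\E\mu_{s_k,\bar\theta_k}$, so that $\pi_0=p^\star$.

Cut the scheme into blocks at $k=0$ and at the indices for which $j$ is a power of two. Consider a block from $k_0$ to $k_1$, and let $j_1=N-k_1$. The block has at most $j_1$ steps, and on it $j_1\le j\le2j_1$ and $\rho_{k_1}\le\rho_k\le4\rho_{k_1}$. Start the exact equation from $\bar\theta_{k_0}$ at time $s_{k_0}$, with the same Brownian motion. The difference $\Delta_k=\theta_{s_k}-\bar\theta_k$ satisfies
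\[
\Delta_{k+1}=\Delta_k+h_k\big(\mathsf m_{s_k}(\theta_{s_k})-\hat m_k(\bar\theta_k)\big)+\int_{s_k}^{s_{k+1}}(s_{k+1}-s)\Cov(\mu_{s,\theta_s})\,dW_s .
\]
The stochastic integral is orthogonal to the other terms. Its second moment is at most $h_k^3M^2\rho_k^4d\le Cd\rho_k^{-2}j^{-3}$. Hence
\[
\|\Delta_{k+1}\|_{L^2}^2\le\big((1+C/j)\|\Delta_k\|_{L^2}+h_k\hat\varepsilon_k\big)^2+Cd\rho_k^{-2}j^{-3}.
\]
The factors $1+C/j$ have a bounded product over the block. By induction, using $\sqrt{(x+y)^2+z^2}\le x+\sqrt{y^2+z^2}$ for $x,y\ge0$, we get
\[
\|\Delta_{k_1}\|_{L^2}\le C\sum_{k_0\le k<k_1}h_k\hat\varepsilon_k+\frac{C\sqrt d}{\rho_{k_1}j_1}.
\]
The martingale property gives $\pi_{k_0}=\E\mu_{s_{k_1},\theta_{s_{k_1}}}$. By \eqref{eq:w2tilt} and the joint convexity of $W_2^2$,
\[
W_2(\pi_{k_0},\pi_{k_1})\le2M\rho_{k_1}^2\|\Delta_{k_1}\|_{L^2}\le C\sum_{k_0\le k<k_1}\frac{\hat\varepsilon_k}{N-k}+C\sqrt d\,\frac{j_1}{N^2}.
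\]
We add these bounds over the blocks, whose values of $j_1$ sum to at most $2N$. It remains to note that
\[
W_2\big(\pi_{N-1},\Law(\hat Y)\big)\le\sqrt{Md}\,\rho_{N-1}+\hat\varepsilon_{N-1},\qquad\rho_{N-1}=\alpha^{-1/2}N^{-2}.\qed
\]

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:pf-lower}

In both cases the output has law $\mathcal N(0,\lambda^2\Id)$ for some $\lambda\ge0$, so the error is $|1-\lambda|\sqrt d$. We show that $\lambda\le1-1/(2N)$.

For \eqref{eq:euler}, let $\zeta_t=(t,1-t)\in\R^2$. Then $v_t(x)=\langle\zeta_t,\zeta_t'\rangle|\zeta_t|^{-2}x$. Step $k$ multiplies the state by
\[
\frac{\langle\zeta_{t_k},\zeta_{t_{k+1}}\rangle}{|\zeta_{t_k}|^2}=\frac{|\zeta_{t_{k+1}}|}{|\zeta_{t_k}|}\cos\varphi_k,
\]
where the angles $\varphi_k\ge0$ sum to $\pi/2$. Hence
\[
\lambda=\prod_k\cos\varphi_k\le e^{-\sum_k\varphi_k^2/2}\le e^{-\pi^2/(8N)}\le1-\frac1{2N}.
\]

For \eqref{eq:ddpm}, let $\tau_k=1/(1+s_k)$ for $k<N$, and let $\tau_N=0$. Then $\mathsf m_{s_k}(\theta)=\tau_k\theta$. The sequence $\tau_k\bar\theta_k$ has independent increments, of variance $\tau_{k+1}^2h_k=(\tau_k-\tau_{k+1})\tau_{k+1}/\tau_k$ in each coordinate. Therefore
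\[
\lambda^2=1-\sum_{k=0}^{N-1}\frac{(\tau_k-\tau_{k+1})^2}{\tau_k}\le1-\sum_{k=0}^{N-1}(\tau_k-\tau_{k+1})^2\le1-\frac1N,
\]
which gives $\lambda\le1-1/(2N)$.\qed

\end{document}
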